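\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CO{\mathcal O}
\def\fc{\mathfrak c}
\def\fh{\mathfrak h}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\def\tor{{\rm tor}}
\def\tf{{\rm tf}}

\begin{document}

\title[Special elements and matrix coefficients]{On special elements in higher $K$-theory\\
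and matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, de Jeu and Gangl showed that the modified Lichtenbaum-Gross Conjecture implies the
existence of special elements in the odd degree $K$-groups of number fields, and that these
elements give annihilators of \'etale cohomology groups. We give a short elementary proof of
their theorem. The proof also removes the factor $|G|^2/\chi(1)$ from the annihilators and
applies at the prime $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\chi$ be an irreducible character of the Galois group $G$ of an extension of number fields
$F/k$. A conjecture of Gross \cite{gross} expresses the leading term of the associated Artin
$L$-function at an integer $r<0$ as an algebraic multiple of a regulator of $K_{1-2r}(F)$. The
modified Lichtenbaum-Gross Conjecture of Chinburg, Kolster, Pappas and Snaith \cite{ckps}
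predicts the fractional ideal that the algebraic factor generates. The main theorem of Burns,
de Jeu and Gangl \cite[Th.~3.1]{bdjg} draws two explicit consequences from this prediction.
The first derivative of the $L$-function is accounted for by an \emph{integral} element of
$K$-theory, and the images of this element in $\Z[G]$, multiplied by $|G|^2/\chi(1)$, annihilate
the odd part of a second \'etale cohomology group.

The proof in \cite{bdjg} splits the central idempotent of $\chi$ into primitive idempotents and
chooses a maximal order for each of them. Integrality is then derived from an identity of
exterior powers and Jacobinski's conductor formula. Annihilation requires in addition a
comparison of the different idempotents, a projectivity argument away from $2$, and a lemma from
Burns's study \cite{dals} of the case $r=0$. We know of no other proof in this generality. The
related results of Nickel \cite{nickel}, of Assim and El Boukhari \cite{aeb} and of El Boukhari
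\cite{eb} start from the equivariant Tamagawa number conjecture, and the last two concern abelian
extensions. In particular, \cite{eb} derives from that conjecture, for abelian $G$ and at odd
primes, annihilators that involve no power of $|G|$.

In this article we deduce both parts of the theorem from one formula, (\ref{key}) below, which
says that the coordinates of a norm are given by matrix coefficients. We use a single lattice of
character $\chi$, which may be arbitrary, and none of the tools listed above. The conclusion is
stronger than that of \cite{bdjg}: the factor $|G|^2/\chi(1)$ is not needed and the prime $2$
need not be excluded (see Theorem~\ref{main}).

Several ingredients are not new. The candidate for the special element
(Proposition~\ref{candidate}) and the index computation (Lemma~\ref{index}) are rank one forms of
steps in \cite[\S3]{bdjg}, which are modelled on \cite{tate} and \cite{dals}; we prove both
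directly. Matrix coefficients as operators are classical \cite[\S2.7]{serre}, and Burns and
Johnston \cite{bj} used coordinates of norms to obtain central annihilators of class groups from
values of $L$-functions. What we add is that the same device, applied in turn to the odd
$K$-group, to $\Z[G]$ and to the cohomology group, proves the whole theorem.

\section{Statement of the result}

\subsection{}
For an abelian group $M$ we write $M_\tor$ for the torsion subgroup and set $M_\tf:=M/M_\tor$.
Tensor products without a subscript are over $\Z$, and a homomorphism keeps its name after
extension of scalars.

Let $F/k$ be a finite Galois extension of number fields with group $G$, let $S$ be a finite set
of places of $k$ containing the archimedean and the ramified places, and let $r<0$ be an integer.
Let $\chi$ be an irreducible complex character of $G$, and $E\subset\C$ a finite Galois extension
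of $\Q$ over which $\chi$ is realisable. We write $\CO$ for the ring of integers of $E$. The group
$\Gamma:=\Gal(E/\Q)$ acts on $\CO\otimes M$ and $E\otimes M$ through the first factor. For a
character $\psi$ of $G$ we set
\[
 \check\psi(g):=\psi(g^{-1}),\qquad \pr_\psi:=\sum_{g\in G}\check\psi(g)g ,
\]
and write $L_S(s,\psi)$ for the $S$-truncated Artin $L$-function. For a number field $K$ let
$\mu(K)$ be the finite cyclic group $H^0(K,\Q/\Z(1-r))$. We put
\[
 w:=|\mu(F^{\ker\chi})|^{\chi(1)} .
\]

The group $G$ acts freely on the set $\Sigma$ of embeddings $F\to\C$ by
$g\sigma:=\sigma\circ g^{-1}$. Let $\bar\sigma$ be the complex conjugate of $\sigma$. If
$\sigma(k)\subset\R$, then $\bar\sigma=\tau_\sigma\sigma$ for a unique $\tau_\sigma\in G$, and
$\tau_\sigma^2=1$. Otherwise $\bar\sigma\notin G\sigma$. We write $B$ for the $G$-submodule of
$\Z[\Sigma]$ spanned by the elements
\[
 b_\sigma:=\sigma+(-1)^r\bar\sigma .
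\]
Let $\reg_\sigma:K_{1-2r}(F)\to(2\pi i)^{-r}\R$ be the Beilinson regulator at $\sigma$. Borel's
theorem (\cite{borel}, see also \cite{burgos}) states that
$x\mapsto\sum_{\sigma\in\Sigma}(2\pi i)^r\reg_\sigma(x)\sigma$ induces an isomorphism of
$\C[G]$-modules
\[
 \Reg:\C\otimes K_{1-2r}(F)\xrightarrow{\ \sim\ }\C\otimes B .
\]

The special elements are those of the following conjecture.

\begin{conj}[{\cite[Conj.~1.2]{bdjg}}]\label{special}
Suppose that $L_S(r,\check\chi)=0$ and let $\sigma\in\Sigma$. Then there is an element
$\epsilon_\sigma$ of $\CO\otimes K_{1-2r}(F)$ such that
\begin{equation}\label{speq}
 (2\pi i)^r\reg_{\sigma'}(\epsilon_\sigma^\gamma)
 =w\,\gamma(c_{\sigma',\sigma})\,L_S'(r,\check\chi^\gamma)
 \qquad\text{for all $\sigma'\in\Sigma$ and $\gamma\in\Gamma$.}
\end{equation}
Here, for $g\in G$,
\begin{align*}
 c_{g\sigma,\sigma}&:=\check\chi(g)+(-1)^r\check\chi(g\tau_\sigma)
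   &&\text{if $\sigma(k)\subset\R$,}\\
 c_{g\sigma,\sigma}&:=\check\chi(g),\quad c_{g\bar\sigma,\sigma}:=(-1)^r\check\chi(g)
   &&\text{if $\sigma(k)\not\subset\R$,}
\end{align*}
and $c_{\sigma',\sigma}:=0$ if $\sigma'\notin G\sigma\cup G\bar\sigma$.
\end{conj}

\subsection{}
We next recall the hypothesis of the theorem. Let $T$ be a right $\CO[G]$-module, finitely
generated and projective over $\CO$, such that each $g\in G$ has trace $\chi(g)$ on
$E\otimes_\CO T$. For a $G$-module $M$ we let $G$ act on $T\otimes M$ by
$g(t\otimes x):=tg^{-1}\otimes gx$. The coinvariants and invariants
\[
 M_\chi:=T\otimes_{\Z[G]}M,\qquad M^\chi:=(T\otimes M)^G
\]
are $\CO$-modules, and they are related by the norm map
\[
 N_M:M_\chi\to M^\chi,\qquad t\otimes x\mapsto\sum_{g\in G}tg^{-1}\otimes gx ,
\]
which becomes bijective after tensoring with $E$.

The modified Lichtenbaum-Gross Conjecture is a statement about two finitely generated
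$G$-modules $X$ and $Y$ that come with the following identifications.
\begin{itemize}
\item[(a)] $X_\tor=\mu(F)$, and $X_\tf$ is a submodule of finite index in $K_{1-2r}(F)_\tf$.
\item[(b)] $Y_\tf=B$, and $Y_\tor$ is the module
\[
 H:=\bigoplus_{p\ \rm prime}H^2_{\text{\rm\'et}}\bigl(\Spec(\CO_{F,S}[\tfrac1p]),\Z_p(1-r)\bigr).
\]
\end{itemize}
Fix a $G$-homomorphism $\lambda:Y\to X$ with finite kernel and cokernel. Then
\[
 f:Y_\chi\to X^\chi,\qquad t\otimes y\mapsto N_X(t\otimes\lambda(y))
\]
also has finite kernel and cokernel, and $\Reg\circ\lambda$ is an automorphism of $\C\otimes B$.
For a right $\C[G]$-module $V_\psi$ of character $\psi$ we set
\[
 R(\psi):=\det\nolimits_\C\bigl(\Reg\circ\lambda\mid V_\psi\otimes_{\C[G]}(\C\otimes B)\bigr),
 \qquad A(\psi):=L_S^*(r,\check\psi)/R(\psi),
\]
where $L_S^*(r,\check\psi)$ is the leading Taylor coefficient at $s=r$. We write $\Fit$ for the
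Fitting ideal of a finite $\CO$-module. It annihilates the module and is multiplicative in short
exact sequences.

\begin{conj}[The modified Lichtenbaum-Gross Conjecture]\label{lg}
One has
\begin{align}
 A(\chi^\alpha)&=\alpha(A(\chi))\quad\text{for all $\alpha\in\Aut(\C)$,}\label{rat}\\
 A(\chi)\,\CO&=\Fit(\ker f)\Fit(\cok f)^{-1}.\label{int}
\end{align}
\end{conj}

\begin{remark}
This is \cite[Conj.~6.12]{ckps} in the form given in \cite[Conj.~3.8]{bdjg}, except that we have
multiplied both the regulator and the lattice $Y_\tf$ by $(2\pi i)^r$, which does not change
$R(\psi)$. There $X$ and $Y$ are particular modules, taken from \cite[\S11.1]{ltav}, and (a) and
(b) belong to the set-up in which the conjecture is formulated. We use nothing about the
construction of these modules: it is enough that (\ref{rat}) and (\ref{int}) hold for some $X$,
$Y$, $\lambda$ and $T$ as above. In \cite{bdjg} the lattice $T$ is taken over the integers of
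$\Q(\chi)$. Since $\CO$ is flat over that ring, (\ref{int}) then persists on extending scalars to
$\CO$.
\end{remark}

\subsection{}
The following result will be proved in \S\ref{proof}.

\begin{thm}\label{main}
Suppose that $L_S(r,\check\chi)=0$ and that Conjecture~\ref{lg} holds for $\chi$.
\begin{itemize}
\item[(i)] Conjecture~\ref{special} holds for $\chi$.
\item[(ii)] If $\epsilon_\sigma$ satisfies (\ref{speq}), then
$\Tr(\epsilon_\sigma):=\sum_{\gamma\in\Gamma}\epsilon_\sigma^\gamma$ lies in $K_{1-2r}(F)$, and
\[
 \phi(\Tr(\epsilon_\sigma))\in\Ann_{\Z[G]}(H)
 \qquad\text{for all $\phi\in\Hom_G(K_{1-2r}(F),\Z[G])$.}
\]
\end{itemize}
\end{thm}

\begin{remark}
One recovers \cite[Th.~3.1]{bdjg} on multiplying by the integer $|G|^2/\chi(1)$ and omitting the
summand $p=2$ of $H$. If $k=\Q$ and $\chi(1)=1$, then Conjecture~\ref{lg} is known (see the
references in the proof of \cite[Cor.~3.2]{bdjg}), so in that case the sharper statement is
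unconditional.
\end{remark}

\section{Reductions and reformulations}

In this section we show that (\ref{speq}) determines $\epsilon_\sigma$ modulo torsion, and we
write down the solution with coefficients in $E$. Let $\rho$ be the multiplicity of $\chi$ in
$\C\otimes B$.

\begin{lemma}\label{order}
For every $\gamma\in\Gamma$, both the multiplicity of $\psi:=\chi^\gamma$ in $\C\otimes B$ and the
order of vanishing of $L_S(s,\check\psi)$ at $s=r$ are equal to $\rho$.
\end{lemma}

\begin{proof}
The first claim holds because the character of $\C\otimes B$ is rational valued. For the second,
choose an embedding $\sigma$ above each archimedean place $v$ of $k$. Then $\C\otimes B$ is the
direct sum of the modules $\C[G]b_\sigma$, which are isomorphic to $\C[G]$ for complex $v$ and to
$\C[G](1+(-1)^r\tau_\sigma)$ for real $v$. The multiplicity of $\psi$ in this summand is $\psi(1)$,
respectively $\frac12(\psi(1)+(-1)^r\psi(\tau_\sigma))$. This is also the order of the pole at
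$s=r$ of the Gamma factor of $\check\psi$ at $v$. The claim now follows from the functional
equation \cite[Chap.~VII, \S12]{neukirch}, since the Euler product converges absolutely at $1-r$
and no Euler factor at a finite place has a zero or pole at $r$.
\end{proof}

\begin{prop}\label{candidate}
Let $\epsilon_\sigma$ be an element of $\CO\otimes K_{1-2r}(F)$.
\begin{itemize}
\item[(i)] If $\rho>1$, then $\epsilon_\sigma$ satisfies (\ref{speq}) if and only if it is torsion.
\item[(ii)] If $\rho=1$ and (\ref{rat}) holds, then $\epsilon_\sigma$ satisfies (\ref{speq}) if and
only if its image in $E\otimes K_{1-2r}(F)=E\otimes X$ is
\[
 \eta_\sigma:=w\,A(\chi)\pr_\chi\lambda(b_\sigma).
\]
\end{itemize}
\end{prop}

\begin{proof}
By definition, $c_{\sigma',\sigma}$ is the coefficient of $\sigma'$ in
$\pr_\chi b_\sigma=\sum_g\check\chi(g)(g\sigma+(-1)^rg\bar\sigma)$. Thus (\ref{speq}) says that
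\begin{equation}\label{vector}
 \Reg(\epsilon_\sigma^\gamma)=w\,L_S'(r,\check\chi^\gamma)\pr_{\chi^\gamma}b_\sigma
 \qquad\text{for all $\gamma\in\Gamma$.}
\end{equation}
If $\rho>1$, the right hand side vanishes by Lemma~\ref{order}. As $\Reg$ is injective, this
proves (i).

Now let $\rho=1$ and $\psi=\chi^\gamma$. The $\psi$-component $\pr_\psi(\C\otimes B)$ is
irreducible, so by Schur's lemma $\Reg\circ\lambda$ acts on it by a scalar. It acts by the same
scalar on the line $V_\psi\otimes_{\C[G]}(\C\otimes B)$, so the scalar is $R(\psi)$. By (\ref{rat})
we have $A(\chi)\in E$ and $\eta_\sigma^\gamma=wA(\psi)\lambda(\pr_\psi b_\sigma)$. Hence
\[
 \Reg(\eta_\sigma^\gamma)=w\,A(\psi)R(\psi)\pr_\psi b_\sigma
 =w\,L_S'(r,\check\psi)\pr_\psi b_\sigma .
\]
So $\eta_\sigma$ solves (\ref{vector}), and (ii) follows from the injectivity of $\Reg$.
\end{proof}

\section{Integrality and annihilation}

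If $\rho>1$, then Theorem~\ref{main} follows from Proposition~\ref{candidate}(i), without any use
of Conjecture~\ref{lg}, because every $\phi$ vanishes on torsion. From now on we therefore assume
that $\rho=1$ and that Conjecture~\ref{lg} holds.

\subsection{}
We begin with the only consequence of (\ref{int}) that we need. Set
\[
 \fh:=\Fit((Y_\chi)_\tor).
\]

\begin{lemma}\label{index}
In $E\otimes_\CO X^\chi$ one has $w\,A(\chi)f(Y_\chi)\subseteq\fh\,(X^\chi)_\tf$.
\end{lemma}

\begin{proof}
Since $\rho=1$, the $\CO$-modules $Y_\chi$ and $X^\chi$ have rank one. The image of $f$ in
$(X^\chi)_\tf$ is therefore $\fc\,(X^\chi)_\tf$ for a non-zero ideal $\fc$ of $\CO$. As the map
$(Y_\chi)_\tf\to(X^\chi)_\tf$ is injective, the snake lemma gives an exact sequence
\[
 0\to\ker f\to(Y_\chi)_\tor\to(X^\chi)_\tor\to\cok f\to\CO/\fc\to0 .
\]
Taking Fitting ideals and using (\ref{int}) we obtain
\[
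 A(\chi)\,\fc\,\Fit((X^\chi)_\tor)=\fh .
\]
It remains to see that $w\in\Fit((X^\chi)_\tor)$. Since $T$ is $\Z$-free and $\ker\chi$ acts
trivially on it,
\[
 (X^\chi)_\tor=(T\otimes\mu(F))^G\subseteq T\otimes\mu(F^{\ker\chi})
 \cong T/|\mu(F^{\ker\chi})|\,T .
\]
The last module has Fitting ideal $w\CO$, because $T$ is locally free of rank $\chi(1)$.
\end{proof}

\subsection{}
For $t\in T$ and $\theta\in\Hom_\CO(T,\CO)$ we consider the matrix coefficient
\[
 m(t,\theta):=\sum_{g\in G}\theta(tg^{-1})\,g\in\CO[G].
\]
For every $G$-module $M$ the form $\theta$ induces a map $\theta:T\otimes M\to\CO\otimes M$, which
is natural in $M$. Directly from the definition of $N_M$ we have
\begin{equation}\label{key}
 \theta(N_M(t\otimes x))=m(t,\theta)\,x\qquad\text{in $\CO\otimes M$, for all $x\in M$.}
\end{equation}

Since $T$ is projective over $\CO$, there are finitely many $t_j\in T$ and
$\theta_j\in\Hom_\CO(T,\CO)$ such that $t=\sum_j\theta_j(t)t_j$ for all $t\in T$. Then
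$\sum_j\theta_j(t_jg^{-1})$ is the trace of $g^{-1}$ on $E\otimes_\CO T$, and so
\begin{equation}\label{trace}
 \sum_j m(t_j,\theta_j)=\pr_\chi .
\end{equation}

\subsection{}\label{proof}
To prove Theorem~\ref{main} we apply (\ref{key}) with $M=X$, with $M=\Z[G]$ and with $M=Y$.

Choose $y\in Y$ with image $b_\sigma$ in $Y_\tf$. By Lemma~\ref{index} there are elements
$z_j\in\fh X^\chi$ with image $wA(\chi)N_X(t_j\otimes\lambda(y))$ in $E\otimes_\CO X^\chi$. By
(\ref{key}) and (\ref{trace}), the element
\[
 \xi:=\sum_j\theta_j(z_j)\in\CO\otimes X
\]
has image
\[
 w\,A(\chi)\sum_j m(t_j,\theta_j)\lambda(y)=w\,A(\chi)\pr_\chi\lambda(y)=\eta_\sigma
\]
in $E\otimes X$. Hence $\eta_\sigma$ lies in $\CO\otimes X_\tf\subseteq\CO\otimes K_{1-2r}(F)_\tf$.
By Proposition~\ref{candidate}(ii), any lift of it to $\CO\otimes K_{1-2r}(F)$ satisfies
(\ref{speq}). This proves claim (i).

Now let $\epsilon_\sigma$ and $\phi$ be as in claim (ii). Since $\phi$ factors through
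$K_{1-2r}(F)_\tf$, it defines a $G$-homomorphism $\phi:X\to\Z[G]$. The elements $\epsilon_\sigma$
and $\xi$ both have image $\eta_\sigma$, so in $\CO[G]$ we have
\[
 \phi(\epsilon_\sigma)=\phi(\xi)=\sum_j\theta_j\bigl((1\otimes\phi)(z_j)\bigr).
\]
Write $(1\otimes\phi)(z_j)=\sum_g u_{j,g}\otimes g$ and set $u_j:=u_{j,1}$. As $z_j\in\fh X^\chi$,
we have $u_j\in\fh T$, and $G$-invariance gives $u_{j,g}=u_jg^{-1}$. In other words
$(1\otimes\phi)(z_j)=N_{\Z[G]}(u_j\otimes1)$, and (\ref{key}) yields
\[
 \phi(\epsilon_\sigma)=\sum_j m(u_j,\theta_j).
\]
If $h\in H=Y_\tor$, then the element $u_j\otimes h$ of $Y_\chi$ lies in $\fh\,(Y_\chi)_\tor=0$.
Using (\ref{key}) once more, we find that
\[
 \phi(\epsilon_\sigma)\,h=\sum_j\theta_j(N_Y(u_j\otimes h))=0\qquad\text{in $\CO\otimes Y$.}
\]
Finally, $\Tr(\epsilon_\sigma)=(\Tr_{E/\Q}\otimes1)(\epsilon_\sigma)$ lies in $K_{1-2r}(F)$, and
applying $\Tr_{E/\Q}\otimes1:\CO\otimes Y\to Y$ to the last display gives
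$\phi(\Tr(\epsilon_\sigma))\,h=0$. This proves claim (ii). \qed

\end{document}
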